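# Sum-GDoF of K-User Interference Networks with Limited Cooperation under Finite Precision CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sum Generalized Degrees of Freedom (GDoF) of the $K$-user interference channel under finite precision channel state information at the transmitters (CSIT). The transmitters may run any conferencing protocol that uses at most $\pi$ GDoF. The channel strengths are arbitrary and may vary with time, provided the users are statistically equivalent. We give a linear program $\Lambda(\pi)$, which describes a layered message sharing scheme, and prove that the sum-GDoF lie between $\Lambda(\pi)$ and $\Lambda(2\pi)$. They equal $\Lambda(\pi)$ when there is no cooperation, throughout a $K$-user strong interference regime, and in the symmetric channel for all parameter values. In the symmetric channel with cross links slightly stronger than direct links, successive cooperation bits buy $1/2,1/3,\dots,1/K$ over-the-air bits. The factor $2$ is the best constant valid for all $K$, because coding shared and unshared messages together can almost halve the cooperation required.

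## 1 Introduction

Cooperation between transmitters consumes backhaul, so its value is best stated as an exchange rate: the number of over-the-air bits gained per bit exchanged. For two users with perfect CSIT, Wang and Tse [2] showed that this rate is $0$, $1/2$ or $1$. Wang, Yuan, Huang and Jafar [1] found the two-user sum-GDoF under finite precision CSIT and discovered a fourth value, $1/3$, under strong interference. They proposed networks with more users as a next step. That problem is the subject of this work.

Published $K$-user results under finite precision CSIT concern the two ends of the tradeoff, and most of them rest on aligned images bounds [3]. Without cooperation, the GDoF are known for the symmetric channel [4] and in certain weak interference regimes [5, 6]. With unlimited cooperation, they are known for the symmetric channel under weak interference [7] and for three users in the simple layered superposition (SLS) regime [8]. The largest ratio between the two ends is studied in [6], and gains from coding across time-varying topologies are demonstrated in [9]. We know of no earlier characterization of the tradeoff between the two ends for $K>2$.

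There are two obstacles. The first is the number of parameter regimes. We handle it by assuming that the users are statistically equivalent, which still allows any strength matrix at any given time. The second is specific to limited cooperation. A transmitter may mask its own information with shared information, so an arbitrary code has no evident division into cooperative and noncooperative layers. Our main result is that such a division can always be extracted. The extraction is free under strong interference, and in general it at most doubles the cooperation. An explicit family of networks shows that the doubling is asymptotically unavoidable.

The converse begins with an exact entropy formula obtained from the alignment probability estimate of [3]. Its closest relatives are the rank condition for linear schemes in [10] and the dimension profiles of random projections [11]. The achievable scheme uses rate splitting [12], with sub-messages classified by their number of decoders as in [13].

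*Notation:* We write $[K]=\{1,\dots,K\}$ and $x^+=\max(x,0)$. Logarithms are to base $2$. Empty sums and empty maxima are zero.

## 2 System Model: K-User Interference Channel with Limited Cooperation

There are $K\ge2$ independent uniform messages $W=(W_1,\dots,W_K)$. Message $W_k$ originates at Transmitter $k$ and is desired by Receiver $k$, which observes

$$Y_k(t)=\sum_{j=1}^K\sqrt{P^{\alpha_{kj}(t)}}\,G_{kj}(t)X_j(t)+Z_k(t),\qquad t\in[n].\tag{1}$$

The inputs are complex with unit average power, and the noise is i.i.d. $\mathcal{CN}(0,1)$. The *state* $A(t)=[\alpha_{kj}(t)]$ takes values in a finite set of matrices with entries in $[0,\alpha_{\max}]$. The state sequence is known to everyone, and its empirical distribution converges to a law $\mu$.

The coefficients $\mathcal G=\{G_{kj}(t)\}$ are independent of the messages and noise, have magnitudes in $[1/\Delta,\Delta]$, and are known only to the receivers. Finite precision CSIT is the bounded density assumption of [3, 4]. That is, any $m$ of the real and imaginary parts of the coefficients have a joint density at most $f_{\max}^m$, conditioned on any finite set of the others.

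Before transmission, the transmitters confer [14] over a shared noiseless link, exchanging at most $n\pi\log P$ bits in total. Earlier bits determine who speaks next. Each new bit is a function of the earlier bits and the speaker's message. Let $W_0$ be the transcript. The codeword of Transmitter $j$ is a function of $(W_j,W_0)$. The message tuples that produce a given transcript form a product set, so the messages are independent given $W_0$.

The message sharing of [1] is a special case of this model, and our achievable schemes need nothing more. The sum-GDoF value $\mathcal D(\pi)$ is the limit superior of the sum capacity divided by $\log P$ as $P\to\infty$.

### 2.1 Interference Channel and Broadcast Channel

The case $\pi=0$ is the interference channel, and unlimited $\pi$ gives the MISO broadcast channel. The *symmetric channel* has a single state, with $\alpha_{kk}=1$ and $\alpha_{kj}=\alpha$ for $j\ne k$. For $\alpha\le1$, Theorem 1 of [4] states that its sum-GDoF without cooperation are

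$$\mathcal D(0)=K(1-\alpha)+\min\Big(\alpha,\frac{K(2\alpha-1)^+}{K-1}\Big).\tag{2}$$

With unlimited cooperation the value is $\alpha+K(1-\alpha)$ [7]. The regime $\alpha>1$ was left open in [7].

### 2.2 Exchangeable Networks and the Strong Interference Regime

A network is *exchangeable* if $\mu$ is invariant under relabeling the users, that is, under applying one permutation to both rows and columns. The symmetric channel is an example. So is any network in which the users take turns occupying $K$ given positions in all possible orders.

A network is in the *strong interference regime* if every state satisfies

$$\alpha_{kk}\le\alpha_{kj}\qquad\text{and}\qquad\alpha_{kk}\le\alpha_{kj}+\alpha_{ik}-\alpha_{ij}\tag{3}$$

for all distinct $i,j,k$. These inequalities reverse corresponding ones of the SLS regime [8]. They include the strong interference regime of [1] and the symmetric channel with $\alpha\ge1$.

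### 2.3 Sub-Messages

For each nonempty $S\subseteq[K]$ we use the following sub-messages, all decoded by the receivers in $S$. Their *order* is $|S|$.

- $W_S$ is cooperative. It consists of equal shares from the users in $S$ and is known to all transmitters.
- $W_{j,S}$, for $j\in S$, is noncooperative. It belongs to User $j$ and is known only to Transmitter $j$.

In each channel use, Receiver $k$ is assigned a *floor* $\nu_k\in[0,\alpha_{\max}]$. Signals that it does not decode must arrive below power $P^{\nu_k}$. Transmitter $j$ therefore sends a sub-message for $S$ with power $P^{-b_j(S)}$, and it arrives at Receiver $k$ at level $L_{kj}(S)$, where

$$b_j(S)=\max_{i\notin S}(\alpha_{ij}-\nu_i)^+,\qquad L_{kj}(S)=\alpha_{kj}-b_j(S).\tag{4}$$

The sub-messages decoded by Receiver $k$ fall into *classes* according to their order and their type. The three types are cooperative, *foreign* ($W_{j,S}$ with $j\neq k$) and *own* ($W_{k,S}$). The *heights* of the three classes of order $m$ are

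$$c_k(m)=\max_{S,\ j\in[K]}(L_{kj}(S)-\nu_k)^+,\quad f_k(m)=\max_{S,\ j\in S\setminus\{k\}}(L_{kj}(S)-\nu_k)^+,\quad s_k(m)=\max_{S}(L_{kk}(S)-\nu_k)^+,$$

where $S$ ranges over the sets of size $m$ that contain $k$. The heights vanish at $m=0$, are nondecreasing in $m$, and satisfy $f_k,s_k\le c_k$.

## 3 Results

Let $x_m$ and $y_m$ denote the total GDoF of the cooperative and noncooperative sub-messages of order $m$. Define $\Lambda(\pi)$ as the maximum of $\sum_{m=1}^K(x_m+y_m)$ over $x,y\ge0$ and over joint laws of $(A,\nu)$ with $A\sim\mu$, subject to $\sum_mx_m\le\pi$ and

$$\sum_{m\le p}mx_m+\sum_{m\le q}(m-1)y_m+\sum_{m\le r}y_m\ \le\ \mathrm E\sum_{k=1}^K\max\big(c_k(p),f_k(q),s_k(r)\big)\tag{5}$$

for all $0\le p,q,r\le K$.

This is a finite linear program. For each state, triangulate the cube of floor vectors so that all the piecewise linear functions in (5) are affine on each simplex. Every floor vector can then be replaced by a mixture of vertices. In particular, $\Lambda$ is concave and piecewise linear.

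**Theorem 1.** *For every exchangeable network and every $\pi\ge0$,*

$$\Lambda(\pi)\ \le\ \mathcal D(\pi)\ \le\ \min\big(\Lambda(2\pi),\ \Lambda(0)+\pi\big).$$

*The upper bound holds even without exchangeability.*

**Corollary 1.** *Every exchangeable $K$-user interference channel without cooperation has sum-GDoF $\Lambda(0)$.*

The next theorem identifies settings where the entire tradeoff is determined exactly.

**Theorem 2.** *For an exchangeable network, $\mathcal D(\pi)=\Lambda(\pi)$ for all $\pi$ in each of the following cases:*

1. *the network is in the strong interference regime;*
2. *$K=2$;*
3. *the network is the symmetric channel, with any $K$ and any $\alpha\geq 0$.*

**Corollary 2.** *In the symmetric channel with $\alpha\le1$,*

$$\mathcal D(\pi)=K(1-\alpha)+\min\Big(\alpha,\ \pi+\frac{K(2\alpha-1)^+}{K-1}\Big).\tag{6}$$

*For $\alpha=1+\beta>1$, let $J\in\{2,\dots,K\}$ satisfy $(2J-2)\beta\le1$. Then*

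$$\mathcal D(\pi)=\alpha+\min_{2\le i\le J}\Big(\frac\pi i+\beta\sum_{j=3}^i\frac1j\Big),\qquad0\le\pi\le J\beta.\tag{7}$$

*If $J=K$ is allowed, then $\mathcal D(\pi)$ is constant for $\pi\ge K\beta$.*

Finally, the factor $2$ in Theorem 1 reflects a real limitation of layering.

**Theorem 3.** *For every $K\ge3$ there are an exchangeable network and a value $\pi>0$ such that*

$$\mathcal D(\pi)>\Lambda(\pi')\qquad\text{for all }\pi'<\Big(2-\frac1{K-1}\Big)\pi.$$

The following observations help to interpret these results.

1. For arbitrary strengths, Theorem 1 determines within a factor of $2$ the least cooperation needed for any target sum-GDoF. By concavity, the layered scheme obtains at least half of the optimal gain $\mathcal D(\pi)-\mathcal D(0)$. No protocol makes this gain larger than $\pi$.

2. In (7) the slope is $1/2$ on $[0,2\beta]$ and $1/i$ on $[(i-1)\beta,i\beta]$ for $3\le i\le J$. Thus, for $1<\alpha\le1+1/(2K-2)$, all the exchange rates $1/2,1/3,\dots,1/K$ occur in one channel. The gain grows like $\beta\ln(\pi/\beta)$, and the least cooperation that matches the broadcast channel is exactly $K\beta$.

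3. In the symmetric two-user channel, the slope $1/3$ requires $\alpha>3/2$ [1]. The slopes in (7) have a different cause. Sharing $\beta$ more GDoF frees $\beta$ levels at one additional receiver, and this room is spent on a message that $i$ receivers must decode.

4. Under weak interference the symmetric channel behaves as it does for two users. Each cooperation bit buys one bit until the broadcast value is reached.

## 4 Proof of General Converse

Take a sequence of codes with $P\to\infty$, $n\to\infty$ and vanishing error probability, whose sum rate divided by $\log P$ tends to $d_\Sigma=\mathcal D(\pi)$. We will construct from it a feasible point of (5). Write $X$ for all the inputs and $Y_k$ for the output block of Receiver $k$.

**Definition 1 (Digits).** Let $Q_0$ be the collection of integer parts of the real and imaginary parts of all inputs. For $d\ge1$, *digit* $(j,t,d)$ is the pair of $d$-th bits of the two fractional parts of $X_j(t)$. Put $a_{kj}(t)=\lfloor\frac12\alpha_{kj}(t)\log P\rfloor$, and let $a$ be the largest of these integers. For $\sigma\in\{0,\dots,a\}^n$, let $|\sigma|=\sum_t\sigma(t)$, and let $V_k(\sigma)$ be the set of digits with $d\le a_{kj}(t)-\sigma(t)$.

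Inside an entropy, a set of digits stands for their values. The power constraint gives $H(Q_0)=O(n)$.

### 4.1 Every Receiver Decodes Above a Floor

**Lemma 1.** *Let $U$ be a function of $W$. Up to an error $nO(\log\log P)$ that is uniform over codes,*

$$I(X;Y_k\mid U,\mathcal G)=\min_\sigma\big\{H(V_k(\sigma)\mid U,Q_0,\sigma)+2\,\mathrm E|\sigma|\big\},$$

*where the minimum is over random sequences $\sigma$ that are functions of $W$.*

*Proof.* For the upper bound, reveal $(Q_0,\sigma,V_k(\sigma))$ to the receiver. The first two variables have entropy $nO(\log\log P)$. Given all three and $\mathcal G$, the noiseless output at time $t$ is known to within $O(2^{\sigma(t)})$. The remaining mutual information is therefore at most $2\mathrm E|\sigma|+O(n)$.

For the lower bound, condition also on $Q_0$. This cannot increase the mutual information, because $Q_0$ is a function of $X$. Fix a value of $(U,Q_0)$, and let $\mathsf p$ be the conditional law of $X$.

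For $x,x'$ in the support of $\mathsf p$, let $\zeta\in\mathbb C^n$ be the difference of their noiseless outputs. With $\phi$ denoting the noise density, the mutual information equals

$$\mathrm E\log\phi(Z)-\mathrm E\log\sum_{x'}\mathsf p(x')\phi(\zeta+Z).$$

By Jensen's inequality over $(\mathcal G,Z)$, it is at least

$$-\mathrm E_x\log\sum_{x'}\mathsf p(x')\,\mathrm E_{\mathcal G}\,e^{-\|\zeta\|^2/2}-O(n).\tag{8}$$

Let $\rho(t)$ be the least nonnegative integer such that, for all $j$, both components of $2^{a_{kj}(t)}(x_j(t)-x_j'(t))$ have magnitude at most $2^{\rho(t)}$. Since $x$ and $x'$ have the same integer parts, $\rho(t)\le a$.

Whenever $\rho(t)\ge1$, some coefficient $G_{kj}(t)$ is multiplied in $\zeta(t)$ by a number of magnitude greater than $2^{\rho(t)-1}$. Integrate over one such coefficient for each such $t$, conditioned on all the other coefficients. The bounded density assumption gives, for a constant $C$,

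$$\mathrm E_{\mathcal G}\,e^{-\|\zeta\|^2/2}\le C^n4^{-|\rho|}.\tag{9}$$

For fixed $\sigma$, partition the inputs into cells according to the integer parts of the components of $2^{a_{kj}(t)-\sigma(t)}x_j(t)$. Given $Q_0$, the cell is equivalent to $V_k(\sigma)$. Let $\mathsf p_\sigma(x)$ be the probability of the cell of $x$. Let $\hat{\mathsf p}_\sigma(x)$ be the total probability of the cells whose coordinates each differ from those of this cell by at most one. Each cell has at most $9^{Kn}$ such neighbors, so $\mathrm E[\hat{\mathsf p}_\sigma/\mathsf p_\sigma]\le9^{Kn}$.

Choose $\nu=\nu(x)$ to maximize $4^{-|\sigma|}\mathsf p_\sigma(x)$ over $\sigma$. Every $x'$ with $\rho=\sigma$ is counted in $\hat{\mathsf p}_\sigma(x)$. Hence

$$\sum_{x'}\mathsf p(x')4^{-|\rho|}\le\sum_\sigma4^{-|\sigma|}\hat{\mathsf p}_\sigma(x)\le4^{-|\nu|}\mathsf p_\nu(x)\sum_\sigma\frac{\hat{\mathsf p}_\sigma(x)}{\mathsf p_\sigma(x)}.$$

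The last sum has mean at most $(a+1)^n9^{Kn}$. By (9) and Jensen's inequality, (8) is at least

$$2\mathrm E|\nu|+\mathrm E[-\log\mathsf p_\nu(X)]-nO(\log\log P).$$

Cross entropy is at least entropy, so $\mathrm E[-\log\mathsf p_\nu(X)]\ge H(V_k(\nu)\mid\nu)$. Averaging over $(U,Q_0)$ completes the proof. ∎

Apply Lemma 1 with $U=W_k$, and let $\nu_k$ be a minimizing sequence. Put $V_k=V_k(\nu_k)$ and $Q=(Q_0,\nu_1,\dots,\nu_K)$. Then $H(Q)=nO(\log\log P)$. Every set of digit positions used below is determined by $Q$. Define

$$\mathsf H(\cdot)=\lim\frac{H(\cdot\mid Q)}{n\log P},\qquad\mathsf h(\cdot)=\lim\frac{H(\cdot\mid Q,W_0)}{n\log P}.$$

The limits are taken along a subsequence on which the finitely many terms we use converge. We also require convergence of the law of $(A(t),2\nu(t)/\log P)$, with $t$ uniform on $[n]$. Its limit is the law of $(A,\nu)$ to be used in (5).

Define the *height* of a digit $(j,t,d)\in V_k$ as $2(a_{kj}(t)-\nu_k(t)-d+1)/\log P$.

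**Lemma 2.** *For $F\subseteq V_k$, let $\tau(F)$ be the limit of the expected time average of the greatest height in $F$ at time $t$. Then*

$$\mathsf H(W_k,V_k\mid V_k\setminus F)\le\tau(F).$$

*In particular, $\mathsf H(W_k\mid V_k)=0$.*

*Proof.* Let $\sigma\ge\nu_k$ be the least sequence for which $V_k(\sigma)$ is disjoint from $F$. By Fano's inequality,

$$H(W_k)\le I(X;Y_k\mid\mathcal G)-I(X;Y_k\mid W_k,\mathcal G)+o(n\log P).$$

Bound the first term by Lemma 1 with $\sigma$, and evaluate the second with $\nu_k$. This gives

$$H(W_k)+H(V_k\mid W_k,Q)\le H(V_k(\sigma)\mid Q)+2\mathrm E(|\sigma|-|\nu_k|)+o(n\log P).$$

The left side is at least $H(W_k,V_k\mid Q)$, and $V_k(\sigma)\subseteq V_k\setminus F$. Dividing by $n\log P$ proves the claim. ∎

We need two more facts. First, $\mathsf h$ is *additive across transmitters*. If $B^j$ is a function of $(W_j,W_0,Q)$ for each $j$, then

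$$\mathsf h(B^1,\dots,B^K)=\sum_j\mathsf h(B^j).\tag{10}$$

Indeed, by data processing, the difference between the two sides before normalization is at most $\sum_jH(W_j\mid W_0,Q)-H(W\mid W_0,Q)$. This is at most $H(Q)$, since the messages are independent given $W_0$.

Second, we use Shearer's inequality [15]. If each digit of a set $B$ lies in at least $m$ of its subsets $B_1,\dots,B_K$, then $\sum_k\mathsf H(B_k\mid B')\ge m\mathsf H(B\mid B')$ for any $B'$. The same holds for $\mathsf h$.

### 4.2 Extracting a Layered Scheme

The *audience* of a digit is the set of $k$ for which it belongs to $V_k$. Its *order* is the size of its audience. A digit from Transmitter $j$ is *visible* if $j$ is in its audience, and *hidden* otherwise. Define the following sets:

- $T_m$ consists of the digits of order at least $m$.
- $U_{m+1}$ consists of $T_{m+1}$ and the hidden digits of order $m$.
- $O_m^k$ consists of the digits of $V_k\cap T_m$ that come from Transmitter $k$.
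- $V_k^-$ consists of the digits of $V_k$ that come from the other transmitters.

Thus $T_{m+1}\subseteq U_{m+1}\subseteq T_m$ and $U_{K+1}=\emptyset$. For $m\in[K]$, put

$$\gamma_m=\mathsf H(T_m\mid U_{m+1}),\qquad\delta_m=\mathsf H(U_{m+1}\mid T_{m+1}),\qquad\eta_m=\sum_k\mathsf h(O_m^k\mid O_{m+1}^k).$$

Let $\gamma_m'\le\gamma_m$ and $\delta_m'\le\delta_m$ be the first two quantities with $\mathsf h$ in place of $\mathsf H$.

By Lemma 2, $T_1$ determines $W$ in the limit. By Lemma 2 and (10), $\mathsf h(W_k\mid O_1^k)=\mathsf h(W_k\mid V_k)=0$. Therefore

$$\sum_m(\gamma_m+\delta_m)=d_\Sigma,\qquad\sum_m(\gamma_m'+\delta_m')=\sum_m\eta_m=\mathsf h(W)\ge d_\Sigma-\pi.\tag{11}$$

We also have

$$\gamma_m'\le\eta_m,\qquad\gamma_K'=\eta_K,\qquad\sum_{i\ge m}(\eta_i-\gamma_i')\le\sum_{i\ge m}\delta_i'.\tag{12}$$

For the first relation, split $\gamma_m'$ by transmitter using (10). The digits of Transmitter $k$ in $T_m\setminus U_{m+1}$ belong to $O_m^k$, and $O_{m+1}^k\subseteq U_{m+1}$. The second relation holds because every digit of order $K$ is visible. The third is a restatement of $\sum_k\mathsf h(O_m^k)\le\mathsf h(T_m)$.

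Set $z_m=(\eta_m-\gamma_m)^+$. This measures noncooperative information that a receiver must obtain from its own transmitter, although hidden digits have already accounted for it. Since $z_m\le\eta_m-\gamma_m'$, (12) gives $\sum_{i\ge m}z_i\le\sum_{i\ge m}\delta_i'$. Define $\tilde z_m$ by

$$\sum_{i\ge m}\tilde z_i=\min\Big(\sum_{i\ge m}\delta_i',\ \sum_{i=1}^Kz_i\Big).$$

Then $\tilde z_K=0$, and

$$0\le\tilde z_m\le\delta_m',\qquad\sum_m\tilde z_m=\sum_mz_m,\qquad\sum_{m\le r}\tilde z_m\le\sum_{m\le r}z_m\quad\text{for all }r.\tag{13}$$

Consider two choices of numbers $\xi_m\in[0,\min(\gamma_m,\eta_m)]$:

- **Choice (a):** $\xi_m=\min(\gamma_m,\eta_m)$ for all $m$.
- **Choice (b):** $\xi_1=\min(\gamma_1,\eta_1)$, and $\xi_m=\gamma_m'$ for $m\ge2$.

With $\tilde z_0=0$, define the nonnegative rates

$$x_m=(\gamma_m-\xi_m)+(\delta_m-\tilde z_m),\qquad y_m=\xi_m+\tilde z_{m-1}.$$

By (11), (13) and the identity $\eta_m=\min(\gamma_m,\eta_m)+z_m$,

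$$\sum_m(x_m+y_m)=d_\Sigma,\qquad\sum_mx_m\le\pi+\sum_m\big(\min(\gamma_m,\eta_m)-\xi_m\big).\tag{14}$$

**Lemma 3.** *Under either choice, $(x,y)$ satisfies (5) whenever $p\le q\le r$. Under choice (b), it satisfies (5) for all $p,q,r$.*

*Proof.* Since $f_k,s_k\le c_k$, raising $q$ or $r$ to $p$ leaves the right side of (5) unchanged. We may therefore assume $p\le\min(q,r)$.

Put $B=T_{q+1}$ if $q=p$, and $B=U_{q+1}$ if $q>p$. Define $F_k\subseteq V_k$ by

$$V_k\setminus F_k=(V_k^-\cap B)\cup O_{r+1}^k.$$

Suppose that a set $S$ contains the audience of a digit $(j,t,d)\in V_k$. Then $d-1\ge(a_{ij}(t)-\nu_i(t))^+$ for every $i\notin S$. In normalized units, the height of this digit is therefore at most $L_{kj}(S)-\nu_k+o(1)$. Every digit of $F_k$ is of one of three kinds:

- It has order at most $p$.
- It comes from some $j\ne k$, and its audience together with $j$ has size at most $q$.
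- It comes from Transmitter $k$ and has order at most $r$.

Its height is accordingly at most $c_k(p)$, $f_k(q)$ or $s_k(r)$, up to $o(1)$. By Lemma 2, the quantity

$$N=\sum_k\mathsf H(V_k\mid V_k\setminus F_k)$$

is at most the right side of (5). It remains to show that $N$ is at least the left side.

We first prove two inequalities for each order $m$:

$$\sum_k\mathsf H(V_k\cap U_{m+1}\mid V_k\cap T_{m+1})\ge m\delta_m,\tag{15}$$

$$\sum_k\mathsf H(V_k\cap T_m\mid V_k\cap U_{m+1})\ge m\gamma_m+z_m.\tag{16}$$

For (15), enlarge the conditioning to $T_{m+1}$ and apply Shearer's inequality. The same argument shows that the left side of (16) is at least $m\gamma_m$.

To bound the left side of (16) in a second way, expand each term by revealing $V_k^-\cap T_m$ first and $O_m^k$ second. Each visible digit of order $m$ lies in $m-1$ of the sets $V_k^-$, so the first parts sum to at least $(m-1)\gamma_m$. After conditioning on $W_0$ and using (10), the second parts sum to at least $\eta_m$. The larger of the two bounds is $m\gamma_m+z_m$, which proves (16).

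The left side of (5) equals $\Sigma_1+\Sigma_2+\Sigma_3$, where

$$\begin{aligned}
\Sigma_1&=\sum_{m\le p}m(\gamma_m-\xi_m)+\sum_{m\le q}(m-1)\xi_m+\sum_{m\le r}\xi_m,\\
\Sigma_2&=\sum_{m\le p}m(\delta_m-\tilde z_m)+\sum_{m<q}m\tilde z_m,\\
\Sigma_3&=\sum_{m<r}\tilde z_m\ \le\ \sum_{m\le r}z_m.
\end{aligned}$$

**Case 1: $r\ge q$.** Put $q^*=\max(p,q-1)$. By the chain rule,

$$N=\sum_k\mathsf H(O_{q+1}^k\mid V_k\setminus F_k)+\sum_k\mathsf H(V_k\mid V_k\cap B).$$

In the first sum, condition on $W_0$ and use (10). Expand the second sum along the nested sets $T_m,U_m$ and use (15) and (16). The result is

$$N\ge\sum_{q<m\le r}\eta_m+\sum_{m\le q}(m\gamma_m+z_m)+\sum_{m\le q^*}m\delta_m.$$

The first two sums dominate $\Sigma_1+\Sigma_3$, because $\xi_m\le\gamma_m$ and $\xi_m+z_m\le\eta_m$. The third sum dominates $\Sigma_2$.

**Case 2: $r<q$, under choice (b).** Here $B=U_{q+1}\subseteq T_{r+1}$, so

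$$N=\sum_k\mathsf H(V_k\cap T_{r+1}\mid V_k\setminus F_k)+\sum_k\mathsf H(V_k\mid V_k\cap T_{r+1}).$$

By (10), the $k$-th term of the first sum is at least $\mathsf h(V_k^-\cap T_{r+1}\mid V_k^-\cap U_{q+1})$. Expand this along the nested sets and apply Shearer's inequality for $\mathsf h$. A digit of order $m$ lies in $m-1$ of the sets $V_k^-$ if it is visible, and in $m$ of them if it is hidden. Applying (15) and (16) to the second sum, we obtain

$$N\ge\sum_{r<m\le q}(m-1)\gamma_m'+\sum_{r<m<q}m\delta_m'+\sum_{m\le r}(m\gamma_m+m\delta_m+z_m).$$

This dominates $\Sigma_1+\Sigma_2+\Sigma_3$, because $(m-1)\xi_m=(m-1)\gamma_m'$ and $\tilde z_m\le\delta_m'$. ∎

### 4.3 Converse for Theorem 1 and Theorem 2

**Arbitrary strengths.** Use choice (b). By (11), the last sum in (14) is at most $\sum_m(\gamma_m-\gamma_m')\le\pi$. Hence $d_\Sigma\le\Lambda(2\pi)$.

Next, repeat Section 4.2 with $\mathsf h$ in place of $\mathsf H$ throughout. Lemma 2 remains valid because conditioning reduces entropy. Now $\gamma_m=\gamma_m'$ and $\delta_m=\delta_m'$, and the construction gives a feasible point with $x=0$ and $\sum_my_m=\mathsf h(W)\ge d_\Sigma-\pi$. Hence $d_\Sigma\le\Lambda(0)+\pi$. This proves the upper bound of Theorem 1.

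**Strong interference.** For $j\in S\setminus\{k\}$ and $k\in S$, conditions (3) and (4) give $L_{kk}(S)\le L_{kj}(S)$. Thus $s_k(q)\le f_k(q)$ for $q\ge2$, and raising $r$ to $q$ does not change the right side of (5). The constraint $(p,q,r)=(0,1,0)$ is trivial. All constraints therefore follow from those with $p\le q\le r$. Choice (a) is feasible, and (14) gives $d_\Sigma\le\Lambda(\pi)$.

**Two users.** For $K=2$, the identity $\gamma_K'=\eta_K$ makes the two choices coincide. Again $d_\Sigma\le\Lambda(\pi)$.

The symmetric channel with $\alpha\ge1$ satisfies (3). The case $\alpha\le1$ is treated in Section 6.1.

## 5 Achievability for Exchangeable Networks

We begin with an example, the symmetric channel with $K=3$ and $\alpha=5/4$. Take floors $(0,0,1/4)$. Transmitters $2$ and $1$ send $W_{\{1\}}$ and $W_{\{2\}}$, respectively, with power $P^{-1}$. Transmitter $3$ sends $W_{\{1,2\}}$ with power $P^{-3/4}$. Each of these carries $1/4$ GDoF. Together they reach level $1/2$ at Receivers $1$ and $2$, but only level $1/4$ at Receiver $3$.

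Above them, every transmitter sends a noncooperative sub-message of order $3$ at full power. The room available for these is $3/4$ at Receivers $1$ and $2$, and $1$ at Receiver $3$. If the users rotate roles and the codewords span the rotation, each receiver has average room $5/6$. This achieves $3/4+5/6=19/12$ GDoF with $\pi=3/4$, in agreement with (7).

In general, take a feasible point of the program with finitely many floor vectors. Apply a uniformly random relabeling of the users to $(A,\nu)$. This preserves the right side of (5), and by exchangeability it preserves the law of $A$. Assign floors to channel uses so that the empirical law of $(A(t),\nu(t))$ converges to this symmetrized law.

For $|S|=m$, give $W_S$ a GDoF value of $x_m/\binom Km$, and give each $W_{j,S}$ a value of $y_m/(m\binom Km)$. Only the $W_S$ are shared. This costs $\sum_mx_m\le\pi$, divided equally among the transmitters.

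Use independent Gaussian codebooks that span the whole block. At time $t$, Transmitter $j$ sends $W_{j,S}$ and its own independent codeword for $W_S$, each with power $\kappa P^{-b_j(S)}$. The constant $\kappa>0$ enforces the power constraint.

Receiver $k$ jointly decodes the sub-messages with $k\in S$ and treats the others as noise. By (4), this noise has power $O(P^{\nu_k})$. For a decoded sub-message $w$, let $\tau_w$ be the largest value of $(L_{kj}(S)-\nu_k)^+$ over the transmitters $j$ that send it, and let $d_w$ be its GDoF value. The random coding bound for the Gaussian multiple access channel [16] shows that decoding succeeds, after an arbitrarily small GDoF backoff, if

$$\psi(\mathcal F)=\mathrm E\max_{w\in\mathcal F}\tau_w-\sum_{w\in\mathcal F}d_w\ge0$$

for every set $\mathcal F$ of decoded sub-messages. The bound is uniform over realizations of $\mathcal G$, because the received powers depend only on magnitudes in $[1/\Delta,\Delta]$.

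The function $\psi$ is submodular, so the union of all its minimizers is a minimizer. This union is invariant under relabelings that fix $k$, and is therefore a union of classes. Let $p,q,r$ be the largest cooperative, foreign and own orders in it.

By symmetry, the first term of $\psi$ is $1/K$ times the right side of (5). The three classes of order $m$ carry $mx_m/K$, $(m-1)y_m/K$ and $y_m/K$ GDoF, respectively. The second term is therefore at most $1/K$ times the left side of (5). Hence $\psi\ge0$, and $\mathcal D(\pi)\ge\Lambda(\pi)$. This completes the proofs of Theorem 1, Corollary 1, and the first two cases of Theorem 2. ∎

## 6 Weak and Strong Interference in the Symmetric Channel

Receiver $k$ is *active* at level $\ell$ if $\nu_k<\ell$. A class *reaches* $\ell$ at an active receiver if its height there is at least $\ell-\nu_k$. We evaluate $\Lambda$ with two tools.

For lower bounds, allot the active levels of the receivers to classes that reach them, using each level of each receiver at most once. Suppose the cooperative, foreign and own classes of order $m$ receive total lengths at least $mx_m$, $(m-1)y_m$ and $y_m$. Then (5) holds, because the levels allotted to the classes on its left side are all counted on its right side.

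For upper bounds, we use the following lemma, which applies to any network.

**Lemma 4.** *Give the cooperative, foreign and own classes nonnegative weights $u_m,v_m,w_m$ that are nonincreasing in $m$. Suppose that $\lambda\ge0$, $mu_m\ge1-\lambda$ and $(m-1)v_m+w_m\ge1$ for all $m$. Let $\omega_k(\ell)$ be the largest weight of a class that reaches $\ell$ at Receiver $k$. Then*

$$\Lambda(\pi)\le\lambda\pi+\mathrm E_A\max_\nu\sum_k\int\omega_k(\ell)\,d\ell.$$

*Proof.* For $\theta>0$, use (5) with $p,q,r$ equal to the largest orders whose respective weights exceed $\theta$. Integrate over $\theta$. The left side becomes

$$\sum_mmu_mx_m+\sum_m\big((m-1)v_m+w_m\big)y_m\ \ge\ \sum_m(x_m+y_m)-\lambda\pi,$$

and the right side becomes $\mathrm E\sum_k\int\omega_k$. ∎

### 6.1 Weak Interference: $\alpha\le1$

Set all floors to zero, and take

$$y_1=K(1-\alpha),\qquad y_K=\min\Big(\alpha,\frac{K(2\alpha-1)^+}{K-1}\Big),\qquad x_K=\min(\pi,\alpha-y_K).$$

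Allot $(0,1-\alpha]$ to the own class of order $1$. The levels in $(1-\alpha,\alpha]$ have total length $K(2\alpha-1)^+\ge(K-1)y_K$, which suffices for the foreign class of order $K$. The remaining levels up to $1$ have total length at least $y_K+Kx_K$, and the own and cooperative classes of order $K$ reach all of them. Hence $\Lambda(\pi)$ is at least the value in (6).

Conversely, Theorem 1 and Corollary 1 give $\mathcal D(\pi)\le\mathcal D(0)+\pi$, with $\mathcal D(0)$ as in (2). Together with the broadcast bound $\alpha+K(1-\alpha)$ of [7], this gives (6).

The broadcast bound also follows from Lemma 4 with $\lambda=0$ and all weights $1/m$. The lowest $1-\alpha$ active levels of each receiver contribute at most $1-\alpha$. A sub-message that reaches level $\ell$ must be decoded by every receiver with $\nu_i<\ell-(1-\alpha)$. Those receivers therefore contribute at most $1$ in total at each $\ell\in(1-\alpha,1]$.

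Thus $\mathcal D(\pi)=\Lambda(\pi)$, which completes Theorem 2.

### 6.2 Strong Interference: $\alpha=1+\beta>1$

**Upper bound.** Fix $\lambda\in[0,1/2]$, and take $u_m=(1-\lambda)/m$ and $v_m=w_m=1/m$. Let $N(\ell)$ be the number of receivers active at level $\ell$. Call Receiver $i$ *new* at $\ell$ if $\ell-\beta\le\nu_i<\ell$.

By (4), a noncooperative sub-message that reaches $\ell$ must be decoded by all active receivers. A cooperative one can omit at most one active receiver. The omitted receiver must be new, and its transmitter must be the sender. Hence $\sum_k\omega_k(\ell)\le1+e(\ell)$, where, writing $N=N(\ell)$,

$$e(\ell)=\begin{cases}
0,&N\le1\text{ or no receiver is new},\\[2pt]
\big(\frac1N-\lambda\big)^+,&N\ge2\text{ and exactly one is new},\\[2pt]
\big(\frac{1-\lambda}{N-1}-\lambda\big)^+,&\text{at least two are new}.
\end{cases}$$

In every case,

$$e(\ell)\le1-2\lambda\qquad\text{and}\qquad e(\ell)\le\Big(\frac1{N(\ell-\beta)+1}-\lambda\Big)^+.$$

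Consider a progression $\ell_0,\ell_0+\beta,\ell_0+2\beta,\dots$ in $(0,\alpha]$, with $\ell_0\in(0,\beta]$. At its levels with $e>0$, the values of $N$ are strictly increasing and at least $2$. There are therefore at most $K-1$ such levels, and for $i\ge2$ the $i$-th has $N(\ell-\beta)\ge i$. Summing along the progression and integrating over $\ell_0$ gives

$$\Lambda(\pi)\le\lambda\pi+\alpha+\beta\Big(1-2\lambda+\sum_{j=3}^K\Big(\frac1j-\lambda\Big)^+\Big).$$

The choice $\lambda=1/i$ gives the $i$-th line in (7). The choice $\lambda=0$ gives the saturation value $\alpha+\beta+\beta\sum_{j=3}^K1/j$.

**Achievability.** By concavity, it suffices to achieve $\alpha$ at $\pi=0$, and to achieve $\alpha+\beta+\beta\sum_{j=3}^J1/j$ at $\pi=J\beta$ for each allowed $J$.

First take $\nu_1=\nu_2=0$ and set all other floors to $\alpha$. At Receivers $1$ and $2$, the foreign class of order $2$ reaches $\alpha$, the own class of order $2$ reaches $1$, and the cooperative class of order $1$ reaches $\beta$. Since $\beta\le1/2$, both $y_2=\alpha$ and $(x_1,y_2)=(2\beta,1)$ are feasible. This handles $\pi=0$ and $J=2$.

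For $J\ge3$, take $\nu_1=\nu_2=0$, $\nu_3=\beta$ and $\nu_{i+1}=\nu_i+g_i$ for $3\le i\le J$, where

$$g_i\ge2\beta+\frac\beta{i(i-1)},\qquad\beta+\sum_{i=3}^Jg_i=\alpha.$$

Such gaps exist because $(2J-2)\beta\le1$. Set the floors of Receivers $J+1,\dots,K$ to $\alpha$, and use the convention $\nu_{K+1}=\alpha$. Allot $(0,\beta]$ at Receivers $1$ and $2$ to obtain $x_1=2\beta$.

In the band $(\nu_i,\nu_{i+1}]$, exactly Receivers $1,\dots,i$ are active. Transmitter $i$ can send $W_{[i-1]}$ up to level $\nu_i+\beta$. Allot the lowest $\beta$ levels of the band at Receivers $1,\dots,i-1$ to this class, so that $x_{i-1}=\beta$.

The rest of the band has total length $iy_i$, where $y_i=g_i-\beta+\beta/i$. The foreign class of order $i$ reaches all of it. The own class of order $i$ reaches the part below $\nu_{i+1}-\beta$. That part has length $\beta+i(g_i-2\beta)$, which is at least $y_i$ by the choice of $g_i$. The allotment is therefore feasible.

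Its cooperation cost is $J\beta$, and its sum-GDoF value is

$$J\beta+\sum_{i=3}^Jy_i=\alpha+\beta+\beta\sum_{i=3}^J\frac1i.$$

This proves Corollary 2. ∎

## 7 Coded Cooperation: Proof of Theorem 3

Put $M=K(2K-3)$. The network has the following states, in which all unlisted strengths are zero.

- For each ordered pair $k\ne i$, state $\mathsf Z_{ki}$ has $\alpha_{kk}=\alpha_{ik}=\alpha_{ii}=1$ and probability $1/M$.
- For each $k$, state $\mathsf B_k$ has $\alpha_{ik}=1$ for all $i\ne k$ and probability $(K-2)/M$.

The network is exchangeable.

**Upper bound on layering.** Apply Lemma 4 with $\lambda=1/3$ and the weights

$$u_m=\frac2{3m},\qquad v_1=\frac23,\quad w_1=1,\qquad v_m=\frac2{3(m-1)},\quad w_m=\frac13\quad(m\ge2).$$

Only levels in $(0,1]$ can be reached. In state $\mathsf Z_{ki}$, only Receivers $k$ and $i$ contribute, each at most $1$. If both are active, only own and cooperative classes of order at least $2$ reach that level at Receiver $k$. The total is therefore at most $4/3$.

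In state $\mathsf B_k$, suppose that $m$ receivers other than $k$ are active. Only cooperative classes of order at least $m$ and foreign classes of order at least $m+1$ reach them. The total is therefore at most $2/3$. It follows that

$$\Lambda(\pi')\le\frac{\pi'}3+\frac{\frac43K(K-1)+\frac23K(K-2)}M=1+\frac K{3M}+\frac{\pi'}3.\tag{17}$$

**A coded scheme.** As in [9], a receiver will use some states to learn the interference it meets in others. A *packet* is an element of a finite abelian group, sent with a point-to-point code at $1$ GDoF over a fraction $1/M$ of the channel uses.

Users $1,\dots,K-1$ each share one packet $C_k$. Every transmitter computes $C_K=-\sum_{k<K}C_k$.

Transmitter $k$ forms $K-1$ packets $E_{ki}$, $i\ne k$. Of these, $K-2$ are unshared packets of User $k$. The last is chosen so that $\sum_{i\ne k}E_{ki}=-C_k$. Define the masked packets $F_{ki}=E_{ki}-C_i$. They satisfy

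$$\sum_{i\ne k}F_{ki}=-\sum_{i=1}^KC_i=0.$$

Transmission proceeds as follows.

- In state $\mathsf B_k$, Transmitter $k$ sends $K-2$ of the packets $F_{ki}$. Every other receiver can then compute all $K-1$ of them.
- In state $\mathsf Z_{ki}$, Transmitter $k$ sends $E_{ki}$, while Transmitter $i$ sends a fresh unshared packet for Receiver $i$.

Receiver $i$ first decodes $E_{ij}$ in each state $\mathsf Z_{ij}$, where it sees no interference above the noise level. This gives its $K-2$ unshared packets and, by summation, $C_i$. It then computes $E_{ki}=F_{ki}+C_i$ for every $k\ne i$, cancels that codeword in state $\mathsf Z_{ki}$, and decodes its fresh packet.

In total, $K(K-1)+K(K-2)+(K-1)=M+K-1$ packets are delivered, and only $K-1$ are shared. Hence

$$\mathcal D(\pi)\ge1+\frac{K-1}M\qquad\text{for }\pi=\frac{K-1}M.$$

By (17), $\Lambda(\pi')$ is smaller than this value whenever

$$\pi'<\frac{2K-3}M=\Big(2-\frac1{K-1}\Big)\pi.\qquad∎$$

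## 8 Conclusion

For statistically equivalent users under finite precision CSIT, one linear program determines the cooperation needed for any sum-GDoF to within a factor of two, for any number of users and any channel strengths. The program is exact without cooperation, under strong interference, for two users, and for the symmetric channel. In these cases no conferencing protocol improves on layered message sharing.

The exact tradeoff for general exchangeable networks is not settled here, and Theorem 3 shows that it must account for coding across shared and unshared messages. A natural first question is whether $2-1/(K-1)$ is the sharp factor for each $K$, as it is for $K=2$. It would also be useful to have closed forms for the symmetric channel beyond Corollary 2, and to know when the outer bound is tight for networks that are not exchangeable.
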